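\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\S{{\mathbb S}}
\def\CE{{\mathcal E}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\SC{{\mathscr C}}
\def\one{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title[Comparison of resolvents without microlocal analysis]{Comparison of semiclassical resolvents and propagators without microlocal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bony, Michel and Ramond have shown that cutting off a smooth long-range potential far from the origin has a negligible effect on the truncated semiclassical resolvent and, for all times, on the truncated propagator, whatever the trapping. We give a short self-contained proof of these two theorems in every dimension. Both follow from one inequality between matrix elements, obtained by integration by parts and Fourier inversion. No parametrix at infinity, pseudodifferential calculus or result on resonances is used.
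\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This note deals with two semiclassical Schr\"odinger operators on $L^{2}(\R^{n})$, $n \geq 1$,
\begin{equation*}
P = -h^{2}\Delta + V(x) \qquad \text{and} \qquad Q = -h^{2}\Delta + W(x),
\end{equation*}
where $V$ is a smooth long-range potential and $W$ is obtained by cutting $V$ off at a large distance $R$, independent of $h$. Since $W$ has compact support, the theory of resonances applies to $Q$. Bony, Michel and Ramond \cite{BMR} have transferred its main consequences to $P$, with no analyticity assumption on $V$. Their central estimate \cite[Theorem 6.4]{BMR} reads, for $\chi \in C_{0}^{\infty}(\R^{n})$, $s > 1/2$ and $\lambda$ in a compact subset of $]0,+\infty[$,
\begin{equation} \tag{A} \label{A}
\chi (P-\lambda \pm i0)^{-1}\chi = \chi (Q-\lambda \pm i0)^{-1}\chi + \CO(h^{\infty}) \big\Vert \<x\>^{-s}(Q-\lambda \pm i0)^{-1}\<x\>^{-s} \big\Vert .
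\end{equation}
It leads to their main result on the quantum evolution \cite[Theorem 3.5]{BMR}: for $\varphi \in C_{0}^{\infty}(]0,+\infty[)$ and uniformly in $t \in \R$,
\begin{equation} \tag{B} \label{B}
\chi e^{-itP/h}\varphi(P)\chi = \chi e^{-itQ/h}\varphi(Q)\chi + \CO(h^{\infty}) .
\end{equation}
Nothing is assumed on the trapped set, so that the resolvents may be exponentially large.

The proof of \eqref{A} in \cite{BMR} rests on the parametrix of Isozaki and Kitada \cite{IK} and on the microlocal estimates of Robert and Tamura \cite{RT89}. It also needs the resolvent bounds of Burq \cite{Bu}, a Carleman estimate of Cardoso and Vodev \cite{CV} with a modified phase, and the equivalence of weighted and truncated resolvent norms \cite{RT87}. To reach \eqref{B}, a semiclassical version of a bound of Stefanov \cite{St} on the integral of the resolvent norm is required in addition. We know of no other proof.

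Here, we derive \eqref{A} and \eqref{B}, under the same hypotheses, from the inequality
\begin{equation} \tag{C} \label{C}
\big\vert \big\< \big( (P-z)^{-1} - (Q-z)^{-1} \big) f , g \big\> \big\vert \leq \CO(h^{\infty}) \, \CN_{P}(z,f) \, \CN_{Q}(z,g) ,
\end{equation}
where $f,g$ are supported in a fixed ball and $\CN_{T}(z,f)^{2} = \Vert f \Vert^{2} + \vert \im \< (T-z)^{-1}f , f \> \vert$. The integral of $\CN_{T}^{2}$ with respect to $\re z$ is computed by the spectral theorem. Thus \eqref{B} follows from the Cauchy--Schwarz inequality, as in Kato's theory of smooth operators \cite{Ka}.

To prove \eqref{C}, we remove the inner part of $V$ and $W$, which gives operators $P_{1},P_{2}$ with small potentials. The left hand side of \eqref{C} is then \emph{equal} to a matrix element of $(P_{1}-z)^{-1} - (P_{2}-z)^{-1}$ between two functions supported in a ring (see \eqref{glue}). These functions are controlled by $\CN_{P}$ and $\CN_{Q}$ thanks to an energy identity. It remains to show that the difference of the resolvents of $P_{1}$ and $P_{2}$ is negligible on the ring, and we test it on plane waves. After a complex dilation of angle $\theta$, a plane wave of bounded frequency has size $e^{C\theta/h}$ on the ring, whereas crossing the distance to the support of $V-W$ gains $e^{-cR\theta/h}$. The second factor wins for $R$ large, and it also absorbs the errors $\CO(\theta^{N})$ due to the lack of analyticity. Large frequencies are handled by ellipticity.

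The individual tools are not new. The energy estimate (Proposition \ref{p1}) is due to Datchev \cite{Da} for $n \neq 2$, see Shapiro \cite{Sh} and Obovu \cite{Ob} for $n=2$; we include its proof. Auxiliary non-trapping operators equal to $P$ at infinity were used by Robert and Tamura \cite{RT87} and by Bony and Petkov \cite{BP}. Replacing the dilated operator by its Taylor polynomial and differentiating in the angle is the method of Jensen, Mourre and Perry \cite{JMP} and Jensen \cite{Je}. Related distortions of smooth potentials appear in Cancelier, Martinez and Ramond \cite{CMR} and Martinez, Ramond and Sj\"ostrand \cite{MRS}. The exponential weights are those of Combes and Thomas \cite{CT}. Our contribution is the inequality \eqref{C} and the way these tools are combined to prove it.

The hypotheses are given in Section \ref{s2}. We deduce \eqref{B} from \eqref{C} in Section \ref{s3}, and prove \eqref{C} and \eqref{A} in Section \ref{s4}. Section \ref{s5} contains the two companion estimates which are used in \cite{BMR}, together with \eqref{A}, for the spectral shift function and the scattering amplitude. We do not revisit these applications.

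\section{General setting and notations} \label{s2}

The assumptions are those of \cite{BMR}.
\begin{enumerate}
\item[(H1)] The potential $V$ is smooth and real-valued, and $\partial^{\alpha}V = \CO(\<x\>^{-\rho-\vert\alpha\vert})$ for some $\rho>0$ and every $\alpha \in \N^{n}$.
\item[(H2)] $W(x) = g_{0}(x/R)V(x)$, where $R>1$ and $g_{0} \in C_{0}^{\infty}(\R^{n};[0,1])$ equals $1$ near $B(0,1)$.
\end{enumerate}
We may suppose $\rho \leq 1$. We fix $I = [E_{1},E_{2}] \subset ]0,+\infty[$ and a function $\tau \in C^{\infty}(\R^{n};[0,1])$ equal to $0$ on $B(0,1)$ and to $1$ outside $B(0,2)$. For $a \geq 1$, we set
\begin{equation*}
V_{1} = \tau(x/a)V , \qquad V_{2} = \tau(x/a)W , \qquad P_{j} = -h^{2}\Delta + V_{j} .
\end{equation*}
Let $Y$ be any of the potentials $V,W,V_{1},V_{2}$. The vector field $X = x\cdot\nabla$ commutes with dilations. Hence each $X^{k}Y$ is bounded uniformly in $a$ and $R$, and
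\begin{equation} \label{M}
\vert Y \vert + \vert XY \vert \leq M \<x\>^{-\rho} ,
\end{equation}
with $M>0$ independent of $a$ and $R$. Choose $R_{1} \geq 1$ with $MR_{1}^{-\rho} \leq E_{1}/4$ and put $R_{0} = R_{1}e^{8M/E_{1}}$. From now on, we take
\begin{equation} \label{R}
a \geq R_{0} \qquad \text{and} \qquad R \geq R_{*} := 30\, a \sqrt{E_{2}/E_{1}} .
\end{equation}
When a cut-off function $\chi$ is given, $a$ is chosen such that $\supp\chi \subset B(0,a)$, and ``$R$ large enough'' means $R \geq R_{*}$. Since $V_{j}$ vanishes on $B(0,a)$, \eqref{M} gives
\begin{equation} \label{small}
\vert V_{j} \vert + \vert XV_{j} \vert \leq E_{1}/4 .
\end{equation}
We denote by $\SC$ the ring $\{ a < \vert x \vert < 5a \}$. Unless otherwise stated,
\begin{equation*}
z = \lambda + i\varepsilon , \qquad \lambda \in I , \qquad 0 < \varepsilon \leq 1 ,
\end{equation*}
and $h$ is small enough. The constants in $\lesssim$ and $\CO(\cdot)$ never depend on $h$, $z$ or $R$.

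Besides the scalar product $\<\cdot,\cdot\>$, we use the bilinear form $(f,g) = \int fg \, dx$. The resolvents are symmetric for this form. Thus, if $T_{j} = -h^{2}\Delta + Y_{j}$ with $Y_{j}$ real and bounded,
\begin{equation} \label{res}
\big( \big( (T_{1}-z)^{-1} - (T_{2}-z)^{-1} \big) f , g \big) = \big( (Y_{2}-Y_{1})(T_{1}-z)^{-1}f , (T_{2}-z)^{-1}g \big) .
\end{equation}
For such an operator $T$, we define
\begin{equation} \label{N}
\CN_{T}(z,f)^{2} = \Vert f \Vert^{2} + \varepsilon \Vert (T-z)^{-1}f \Vert^{2} = \Vert f \Vert^{2} + \vert \im \< (T-z)^{-1}f , f \> \vert .
\end{equation}
This quantity is unchanged when $z$ or $f$ is replaced by its conjugate. Finally, for fixed $h$, $s>1/2$ and $T=P,Q$, the operators $\<x\>^{-s}(T-\lambda\pm i\varepsilon)^{-1}\<x\>^{-s}$ converge in norm as $\varepsilon \to 0$. This classical limiting absorption principle (see e.g.\ \cite{JMP}) serves only to give a meaning to the boundary values in \eqref{A}.

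\section{Comparison of the propagators} \label{s3}

We begin with \eqref{B}. Its proof uses only the inequality \eqref{C}, which is Theorem \ref{t2} below.

\begin{theorem}[Propagators]\sl \label{t1}
Suppose {\rm (H1)} and {\rm (H2)}, and let $\chi \in C_{0}^{\infty}(\R^{n})$. If $R$ is large enough, then
\begin{equation} \label{F}
\big\Vert \chi \big( F(P) - F(Q) \big) \chi \big\Vert \leq \CO(h^{\infty}) \sup \vert F \vert ,
\end{equation}
uniformly over the continuous functions $F$ supported in $I$. In particular, for $\varphi \in C_{0}^{\infty}(]0,+\infty[)$ and $R$ large enough, \eqref{B} holds uniformly for $t \in \R$.
\end{theorem}

\begin{proof}
Let $f,g \in L^{2}(\R^{n})$ be supported in $B(0,a)$. For $T = P,Q$, the spectral theorem gives
\begin{equation*}
\< F(T)f , g \> = \lim_{\varepsilon \to 0} \frac{1}{2\pi i} \int_{I} F(\lambda) \big\< \big( (T-z)^{-1} - (T-\overline{z})^{-1} \big) f , g \big\> \, d\lambda ,
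\end{equation*}
and also $\int_{\R} \varepsilon \Vert (T-z)^{-1}f \Vert^{2} d\lambda = \pi \Vert f \Vert^{2}$. Hence $\int_{I} \CN_{T}(z,f)^{2} d\lambda \leq (\vert I \vert + \pi) \Vert f \Vert^{2}$ for every $\varepsilon$. By Theorem \ref{t2} and the Cauchy--Schwarz inequality,
\begin{align*}
\big\vert \big\< ( F(P)-F(Q) ) f , g \big\> \big\vert &\leq \CO(h^{\infty}) \sup \vert F \vert \, \limsup_{\varepsilon \to 0} \int_{I} \CN_{P}(z,f) \, \CN_{Q}(z,g) \, d\lambda \\
&\leq \CO(h^{\infty}) \sup \vert F \vert \, \Vert f \Vert \Vert g \Vert .
\end{align*}
This is \eqref{F}. For \eqref{B}, take $I \supset \supp\varphi$ and $F(\lambda) = e^{-it\lambda/h}\varphi(\lambda)$.
\end{proof}

\section{Resolvent estimates} \label{s4}

We first bound the solutions outside $B(0,R_{0})$. The argument is that of Datchev \cite{Da}, with a weight equal to $r^{2}$ near the origin as in Obovu \cite{Ob}. It treats all dimensions at once.

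\begin{proposition}[Exterior estimate]\sl \label{p1}
Let $T = -h^{2}\Delta + Y$, where $Y$ is smooth, real and satisfies \eqref{M}, and let $s_{0} = (1+\rho)/2$. If $\<x\>^{s_{0}}f \in L^{2}$ and $u = (T-z)^{-1}f$, then
\begin{equation} \label{ext}
\big\Vert \<x\>^{-s_{0}} \one_{\vert x \vert > R_{0}} u \big\Vert^{2} \lesssim h^{-2} \Vert \<x\>^{s_{0}}f \Vert^{2} + h^{-1}\varepsilon \Vert u \Vert^{2} .
\end{equation}
In particular, for every bounded open set $\Omega \subset \{ \vert x \vert > R_{0} \}$,
\begin{equation} \label{ring}
\big\Vert \one_{\Omega}(T-z)^{-1}\one_{\Omega} \big\Vert \lesssim h^{-1} .
\end{equation}
\end{proposition}

\begin{proof}
If $f = \one_{\Omega}f$, then $\varepsilon\Vert u \Vert^{2} \leq \Vert f \Vert \Vert \one_{\Omega}u \Vert$ by \eqref{N}, so \eqref{ext} implies \eqref{ring}. Since $s_{0} \leq 1$ and $u \in H^{2}$, the function $\<x\>^{s_{0}}[T,g_{0}(x/k)]u$ tends to $0$ in $L^{2}$ as $k \to +\infty$. By truncation and regularization, it is thus enough to prove \eqref{ext} for $u \in C_{0}^{\infty}(\R^{n})$ and $f = (T-z)u$.

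Let $r = \vert x \vert$, and let primes denote derivatives in $r$. We define a weight $w \in C^{1}$ by
\begin{equation*}
w = r^{2} \ \text{ for } r \leq R_{0} , \qquad \frac{w'}{w} = \frac{2}{r\mu} , \qquad \mu(r) = \max \big( 1 , (r/R_{0})^{\rho} \big) .
\end{equation*}
It is increasing and bounded, $w^{2}/w' \lesssim \<r\>^{2s_{0}}$, and $w' \gtrsim r^{-2s_{0}}$ for $r \geq R_{0}$. Let $\beta \in C^{\infty}(\R;[0,1])$ be equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,+\infty[$, with derivative bounded by $2$. We define a phase $\gamma \leq 0$ by
\begin{equation*}
\gamma'(r) = \sqrt{M} \, \beta \Big( \frac{E_{1}}{8M} \ln \frac{r}{R_{1}} \Big) , \qquad \gamma = 0 \ \text{ for } r \geq R_{0} .
\end{equation*}
Then $\vert r\gamma'\gamma'' \vert \leq E_{1}/4$ and $\mu = 1$ on $\supp\gamma''$. Moreover $\vert Y \vert + \mu \vert XY \vert \leq \mu M \<r\>^{-\rho}$, which is at most $M = \gamma'^{2}$ for $r \leq R_{1}$ and at most $E_{1}/4$ for $r \geq R_{1}$. Therefore $q = \lambda - Y + \gamma'^{2} - h\gamma''$ satisfies
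\begin{equation} \label{wq}
(wq)' = w' \Big( \lambda - Y - \frac{\mu}{2}XY + \gamma'^{2} + r\gamma'\gamma'' + \CO(h) \Big) \geq \Big( \frac{E_{1}}{2} - \CO(h) \Big) w' .
\end{equation}

We regard $v = r^{\frac{n-1}{2}}e^{\gamma/h}u$ and $\widetilde{f} = r^{\frac{n-1}{2}}e^{\gamma/h}f$ as functions of $r>0$ with values in $L^{2}(\S^{n-1})$, whose norm and scalar product carry the index $S$. They satisfy
\begin{equation*}
\widetilde{f} = -h^{2}v'' + 2h\gamma'v' + (\Lambda - q - i\varepsilon)v , \qquad \Lambda = \frac{h^{2}}{r^{2}} \Big( -\Delta_{\S^{n-1}} + \frac{(n-1)(n-3)}{4} \Big) \geq -\frac{h^{2}}{4r^{2}} ,
\end{equation*}
with $\Lambda = 0$ if $n=1$. Let $\CE(r) = \Vert hv' \Vert_{S}^{2} + \< (q-\Lambda)v , v \>_{S}$. Using $\Lambda' = -2\Lambda/r$ and $2w/r = \mu w'$, we get
\begin{equation*}
(w\CE)' = \Big( w' + \frac{4w\gamma'}{h} \Big) \Vert hv' \Vert_{S}^{2} + (\mu-1)w' \< \Lambda v , v \>_{S} + \< (wq)'v , v \>_{S} - 2w \re \< \widetilde{f} + i\varepsilon v , v' \>_{S} .
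\end{equation*}
Since $0 \leq \mu - 1 \leq r^{2}$, the second term is at least $-h^{2}w'\Vert v \Vert_{S}^{2}/4$. The first term absorbs the factor $v'$ paired with $\widetilde{f}$. With \eqref{wq}, this gives
\begin{equation*}
(w\CE)' \geq \frac{E_{1}}{4} w' \Vert v \Vert_{S}^{2} - \frac{w^{2}}{h^{2}w'} \Vert \widetilde{f} \Vert_{S}^{2} - 2\varepsilon w \Vert v \Vert_{S} \Vert v' \Vert_{S} .
\end{equation*}
The function $w\CE$ vanishes for large $r$. It tends to $0$ as $r \to 0$, being $\CO(r^{n-1})$ if $n \geq 2$ and $\CO(r^{2})$ if $n=1$. Integrating and using $\gamma \leq 0$, we obtain
\begin{equation*}
\big\Vert \<x\>^{-s_{0}} \one_{\vert x \vert > R_{0}} u \big\Vert^{2} \lesssim h^{-2} \Vert \<x\>^{s_{0}}f \Vert^{2} + h^{-1}\varepsilon \int_{0}^{\infty} w \Vert v \Vert_{S} \Vert hv' \Vert_{S} \, dr .
\end{equation*}
As $w \lesssim \min(1,r)$, the last integral is $\lesssim \Vert u \Vert^{2} + \Vert h\nabla u \Vert^{2}$. Finally, $\Vert h\nabla u \Vert^{2} = \re \< f + (\lambda-Y)u , u \> \lesssim \Vert f \Vert^{2} + \Vert u \Vert^{2}$, and \eqref{ext} follows.
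\end{proof}

We now turn to $P_{1}$ and $P_{2}$. Fix an integer $N \geq 3$. For a smooth function $G$ on $\R^{n}$, the Taylor polynomial
\begin{equation*}
G_{\theta} = \sum_{k=0}^{N} \frac{(i\theta)^{k}}{k!} X^{k}G
\end{equation*}
plays the role of $G(e^{i\theta}x)$. It is supported in $\supp G$, and the vector field $L = \partial_{\theta} - iX$ satisfies
\begin{equation} \label{L}
L G_{\theta} = - \frac{i^{N+1}\theta^{N}}{N!} X^{N+1}G , \qquad L(e^{i\theta}x) = 0 , \qquad [ L , e^{-2i\theta}\Delta ] = 0 .
\end{equation}
We introduce the operators and the norms
\begin{equation*}
H_{j}(\theta) = -e^{-2i\theta}h^{2}\Delta + V_{j,\theta} - z , \qquad \Vert u \Vert_{\theta} = \big\Vert e^{\kappa\theta \min(\vert x \vert , R_{*})/h} u \big\Vert , \qquad \kappa = \sqrt{E_{1}}/2 .
\end{equation*}

\begin{lemma}\sl \label{l1}
There exists $\theta_{0}>0$, independent of $h,z,R$, such that $H_{j}(\theta) : H^{2} \to L^{2}$ is invertible for $0 < \theta \leq \theta_{0}$ and
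\begin{equation*}
\Vert u \Vert_{\theta} \lesssim \theta^{-1} \Vert H_{j}(\theta)u \Vert_{\theta} .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Phi$ be real and bounded with $\vert \nabla\Phi \vert \leq \kappa\theta$. For $u \in H^{2}$ and $v = e^{\Phi/h}u$, we have
\begin{equation*}
e^{i\theta} \big\< e^{\Phi/h}H_{j}(\theta)u , v \big\> = e^{-i\theta} \big\< h\nabla v - v\nabla\Phi , h\nabla v + v\nabla\Phi \big\> + e^{i\theta} \big\< (V_{j,\theta}-z)v , v \big\> .
\end{equation*}
Here $\im(e^{i\theta}z) \geq E_{1}\sin\theta$, and $\im(e^{i\theta}V_{j,\theta}) = \theta(V_{j}+XV_{j}) + \CO(\theta^{2})$ is controlled by \eqref{small}. The opposite of the imaginary part of the right hand side is therefore at least
\begin{equation*}
\sin\theta \big( \Vert h\nabla v \Vert^{2} + E_{1}\Vert v \Vert^{2} \big) - 2\kappa\theta \Vert h\nabla v \Vert \Vert v \Vert - \Big( \frac{E_{1}\theta}{4} + \CO(\theta^{2}) \Big) \Vert v \Vert^{2} \geq \frac{E_{1}\theta}{8} \Vert v \Vert^{2} ,
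\end{equation*}
for $\theta$ small, since $2\kappa \Vert h\nabla v \Vert \Vert v \Vert \leq ( \Vert h\nabla v \Vert^{2} + E_{1}\Vert v \Vert^{2} )/2$. The choice $\Phi = \kappa\theta\min(\vert x \vert,R_{*})$ gives the estimate. The choice $\Phi = 0$ shows that $H_{j}(\theta)$ is bounded from below. So is its adjoint $u \mapsto \overline{H_{j}(\theta)\overline{u}}$, whence the invertibility.
\end{proof}

\begin{proposition}[Small potentials]\sl \label{p2}
Let $D = (P_{1}-z)^{-1} - (P_{2}-z)^{-1}$ and $b \in C_{0}^{\infty}(\SC)$. The kernel of $bDb$ is smooth, and is $\CO(h^{\infty})$ together with all its derivatives.
\end{proposition}

\begin{proof}
Let $e_{\eta}(x) = e^{ix\cdot\eta/h}$ and $m(\eta,\zeta) = ( D(be_{\eta}) , be_{\zeta} )$. By Fourier inversion, the kernel of $bDb$ is
\begin{equation*}
k(x,y) = (2\pi h)^{-2n} \iint e^{-i(x\cdot\zeta + y\cdot\eta)/h} m(\eta,\zeta) \, d\eta \, d\zeta .
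\end{equation*}
It is then enough to prove that $m(\eta,\zeta) = \CO ( h^{\infty} (1 + \vert\eta\vert + \vert\zeta\vert)^{-\infty} )$. Since $m$ is symmetric, we can assume $\vert\zeta\vert \leq \vert\eta\vert$. Let $K = 2\sqrt{E_{2}}$.

\emph{The case $\vert\eta\vert \geq K$.} By \eqref{small}, $p = \eta^{2} + V_{1} - z$ satisfies $\vert p \vert \geq \eta^{2}/2$. For $c \in C_{0}^{\infty}(\SC)$, we have
\begin{equation*}
c\, e_{\eta} = (P_{1}-z)(p^{-1}c\, e_{\eta}) + (Sc)e_{\eta} , \qquad Sc := (2ih\eta\cdot\nabla + h^{2}\Delta)(p^{-1}c) .
\end{equation*}
As $P_{1} = P_{2}$ on $\SC$, the operator $D$ annihilates the first term on the right. By iteration, $D(be_{\eta}) = D((S^{N}b)e_{\eta})$. The coefficients of $S$ and their derivatives are $\CO(h/\vert\eta\vert)$, and $\one_{\SC}D\one_{\SC} = \CO(h^{-1})$ by \eqref{ring}. Thus $m(\eta,\zeta) = \CO(h^{N-1}\vert\eta\vert^{-N})$.

\emph{The case $\vert\eta\vert \leq K$.} For $0 \leq \theta \leq \theta_{0}$, we set
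\begin{equation*}
f = b_{\theta} \exp ( ie^{i\theta}x\cdot\eta/h ) , \quad g = b_{\theta} \exp ( ie^{i\theta}x\cdot\zeta/h ) , \quad u = H_{1}(\theta)^{-1}f , \quad v = H_{2}(\theta)^{-1}g ,
\end{equation*}
and, with $U = V_{2}-V_{1}$,
\begin{equation*}
J(\theta) = e^{in\theta} \int U_{\theta} \, u \, v \, dx .
\end{equation*}
Since $\varepsilon>0$, the $H_{j}(0)$ are invertible as well, and $u,v$ are $C^{1}$ functions of $\theta \in [0,\theta_{0}]$ with values in $H^{2}$. By \eqref{res}, $J(0) = m(\eta,\zeta)$. Moreover $\<x\>u \in H^{2}$, because $H_{1}(\theta) ( \<x\>\<\nu x\>^{-1}u )$ stays bounded in $L^{2}$ as $\nu \to 0$. Hence $Lu \in H^{1}$, and \eqref{L} gives
\begin{equation} \label{Lu}
H_{1}(\theta) Lu = Lf - (LV_{1,\theta})u ,
\end{equation}
so that in fact $Lu \in H^{2}$. The same holds for $v$. As the transpose of $X$ is $-X-n$, we get
\begin{equation} \label{J}
\partial_{\theta}J = e^{in\theta} \int L ( U_{\theta}uv ) \, dx = e^{in\theta} \int \big( (LU_{\theta})uv + U_{\theta}(Lu)v + U_{\theta}u(Lv) \big) dx .
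\end{equation}

Let $A = 5a(\kappa+K)$. Since $\vert x \vert \leq 5a$ on $\supp b$, \eqref{L} yields $\Vert f \Vert_{\theta} \lesssim e^{A\theta/h}$ and $\Vert Lf \Vert_{\theta} \lesssim \theta^{N}e^{A\theta/h}$. Also, $LV_{j,\theta}$ and $LU_{\theta}$ are $\CO(\theta^{N})$ in $L^{\infty}$. Then Lemma \ref{l1} and \eqref{Lu} give
\begin{equation*}
\Vert u \Vert_{\theta} \lesssim \theta^{-1}e^{A\theta/h} , \qquad \Vert Lu \Vert_{\theta} \lesssim \theta^{N-2}e^{A\theta/h} ,
\end{equation*}
and likewise for $v$. On the support of $U$, we have $\vert x \vert \geq R_{*}$ and the weight in $\Vert\cdot\Vert_{\theta}$ equals $e^{\kappa R_{*}\theta/h}$. By \eqref{R}, $\delta := 2(\kappa R_{*}-A) \geq 5a\sqrt{E_{2}} > 0$. The Cauchy--Schwarz inequality and \eqref{J} now show that
\begin{equation*}
\vert J(\theta) \vert \lesssim \theta^{-2}e^{-\delta\theta/h} , \qquad \vert \partial_{\theta}J(\theta) \vert \lesssim \theta^{N-3}e^{-\delta\theta/h} ,
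\end{equation*}
for $0 < \theta \leq \theta_{0}$. Consequently,
\begin{equation*}
\vert m(\eta,\zeta) \vert \leq \vert J(\theta_{0}) \vert + \int_{0}^{\theta_{0}} \vert \partial_{\theta}J \vert \, d\theta \lesssim h^{N-2} .
\end{equation*}
In both cases $N$ is arbitrary, and the proposition follows.
\end{proof}

We can now prove \eqref{C}.

\begin{theorem}[Matrix elements]\sl \label{t2}
Suppose {\rm (H1)}, {\rm (H2)} and \eqref{R}. Then
\begin{equation*}
\big\vert \big\< \big( (P-z)^{-1} - (Q-z)^{-1} \big) f , g \big\> \big\vert \leq \CO(h^{\infty}) \, \CN_{P}(z,f) \, \CN_{Q}(z,g) ,
\end{equation*}
uniformly for $\re z \in I$, $0 < \vert \im z \vert \leq 1$ and $f,g \in L^{2}(\R^{n})$ supported in $B(0,a)$.
\end{theorem}

\begin{proof}
By complex conjugation, we can assume $\im z > 0$ and replace the scalar product by the bilinear form. Let $u = (P-z)^{-1}f$, $v = (Q-z)^{-1}g$, $\psi = \tau(x/2a)$ and $\Gamma = [-h^{2}\Delta,\psi]$. On the support of $\psi$, we have $f=g=0$, $V=V_{1}$ and $W=V_{2}$. Hence
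\begin{equation*}
\psi u = (P_{1}-z)^{-1}\Gamma u , \qquad \psi v = (P_{2}-z)^{-1}\Gamma v .
\end{equation*}
Moreover $W-V = (V_{2}-V_{1})\psi^{2}$. Applying \eqref{res} twice, we find
\begin{equation} \label{glue}
\big( \big( (P-z)^{-1} - (Q-z)^{-1} \big) f , g \big) = \big( (V_{2}-V_{1})\psi u , \psi v \big) = ( D\Gamma u , \Gamma v ) .
\end{equation}
The coefficients of the differential operator $\Gamma$ are supported in $\{ 2a \leq \vert x \vert \leq 4a \}$. Choose $b \in C_{0}^{\infty}(\SC)$ equal to $1$ near this set. We can replace $D$ by $bDb$ in \eqref{glue}, and integrate by parts so that both operators $\Gamma$ act on its kernel. By Proposition \ref{p2}, \eqref{glue} is then $\CO(h^{\infty}) \Vert \one_{\SC}u \Vert \Vert \one_{\SC}v \Vert$. Finally, \eqref{ext} gives $\Vert \one_{\SC}u \Vert \lesssim h^{-1}\CN_{P}(z,f)$ and $\Vert \one_{\SC}v \Vert \lesssim h^{-1}\CN_{Q}(z,g)$.
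\end{proof}

\begin{theorem}[Resolvents]\sl \label{t3}
Suppose {\rm (H1)} and {\rm (H2)}, and let $\chi \in C_{0}^{\infty}(\R^{n})$ and $s>1/2$. If $R$ is large enough, then
\begin{equation*}
\big\Vert \chi \big( (P-\lambda\pm i0)^{-1} - (Q-\lambda\pm i0)^{-1} \big) \chi \big\Vert \leq \CO(h^{\infty}) \big\Vert \<x\>^{-s}(Q-\lambda\pm i0)^{-1}\<x\>^{-s} \big\Vert ,
\end{equation*}
uniformly for $\lambda \in [E_{1},E_{2}]$ and $h$ small enough.
\end{theorem}

\begin{proof}
Let $z = \lambda \mp i\varepsilon$, $B = B(0,a)$ and
\begin{equation*}
m_{T} = \big\Vert \one_{B}(T-z)^{-1}\one_{B} \big\Vert , \qquad d = \big\Vert \one_{B} \big( (P-z)^{-1} - (Q-z)^{-1} \big) \one_{B} \big\Vert .
\end{equation*}
By \eqref{N}, $\CN_{T}(z,f)^{2} \leq (1+m_{T})\Vert f \Vert^{2}$ when $f = \one_{B}f$. Theorem \ref{t2} thus gives $d \leq \CO(h^{\infty})(2+m_{P}+m_{Q})$. Since $m_{P} \leq m_{Q}+d < +\infty$, we deduce
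\begin{equation} \label{d}
d \leq \CO(h^{\infty})(1+m_{Q}) .
\end{equation}
For a fixed $0 \neq c \in C_{0}^{\infty}(B)$, we have $c = \one_{B}(Q-z)^{-1}\one_{B}(Q-z)c$ and $\Vert (Q-z)c \Vert \lesssim 1$. Hence
\begin{equation*}
1 \lesssim m_{Q} \lesssim \big\Vert \<x\>^{-s}(Q-z)^{-1}\<x\>^{-s} \big\Vert .
\end{equation*}
We insert this in \eqref{d} and let $\varepsilon$ tend to $0$.
\end{proof}

\section{Additional results} \label{s5}

The following estimates correspond to Proposition 6.6 and Corollary 6.5 of \cite{BMR}. They are uniform in $\varepsilon$, so they also hold on the real axis.

\begin{corollary}\sl \label{c1}
Suppose {\rm (H1)} and {\rm (H2)}.

$i)$ Let $\Omega = \{ R_{0} < \vert x \vert < a \}$. For $R$ large enough, $\one_{\Omega} ( (P-z)^{-1} - (Q-z)^{-1} ) \one_{\Omega} = \CO(h^{\infty})$.

$ii)$ Let $s>1/2$ and $\CM_{T} = h^{-1} + \Vert \<x\>^{-s}(T-z)^{-1}\<x\>^{-s} \Vert$. For $R$ large enough, $\CM_{Q} \lesssim \CM_{P} \lesssim \CM_{Q}$.
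\end{corollary}

In \cite{BMR}, part $ii)$ is stated without the term $h^{-1}$, the weighted norms being known to be at least of that size (see \cite[Proposition 1.5]{BP} and \cite[Section 6]{BMR}).

\begin{proof}
If $f = \one_{\Omega}f$, then $\CN_{T}(z,f)^{2} \lesssim h^{-1}\Vert f \Vert^{2}$ by \eqref{N} and \eqref{ring}. Thus $i)$ follows from Theorem \ref{t2}.

For $ii)$, we decrease $\rho$ so that $s_{0} \leq s$, and keep the notations of the proof of Theorem \ref{t3}. From \eqref{ext} and \eqref{N},
\begin{equation*}
\big\Vert \<x\>^{-s}(1-\one_{B})(T-z)^{-1}\<x\>^{-s} \big\Vert \lesssim h^{-1/2}\CM_{T}^{1/2} ,
\end{equation*}
and the transposed operator has the same norm. Hence $\CM_{T} \lesssim m_{T} + h^{-1/2}\CM_{T}^{1/2}$, which shows that $\CM_{T}$ is comparable to $m_{T}+h^{-1}$. We conclude with \eqref{d} and $\vert m_{P}-m_{Q} \vert \leq d$.
\end{proof}

\begin{thebibliography}{99}

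\bibitem{BMR}
J.-F. Bony, L.~Michel, and T.~Ramond, \emph{Applications of resonance theory without analyticity assumption}, arXiv:1912.02091 (2019).

\bibitem{BP}
J.-F. Bony and V.~Petkov, \emph{Semiclassical estimates of the cut-off resolvent for trapping perturbations}, J. Spectr. Theory \textbf{3} (2013), 399--422.

\bibitem{Bu}
N.~Burq, \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators}, Amer. J. Math. \textbf{124} (2002), 677--735.

\bibitem{CMR}
C.~Cancelier, A.~Martinez, and T.~Ramond, \emph{Quantum resonances without analyticity}, Asymptot. Anal. \textbf{44} (2005), 47--74.

\bibitem{CV}
F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the Laplace-Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem{CT}
J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

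\bibitem{Da}
K.~Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

\bibitem{IK}
H.~Isozaki and H.~Kitada, \emph{Modified wave operators with time-independent modifiers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{32} (1985), 77--104.

\bibitem{Je}
A.~Jensen, \emph{Propagation estimates for Schr\"odinger-type operators}, Trans. Amer. Math. Soc. \textbf{291} (1985), 129--144.

\bibitem{JMP}
A.~Jensen, \'E.~Mourre, and P.~Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 207--225.

\bibitem{Ka}
T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{MRS}
A.~Martinez, T.~Ramond, and J.~Sj\"ostrand, \emph{Resonances for nonanalytic potentials}, Anal. PDE \textbf{2} (2009), 29--60.

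\bibitem{Ob}
D.~Obovu, \emph{Resolvent bounds for Lipschitz potentials in dimension two and higher with singularities at the origin}, J. Spectr. Theory \textbf{14} (2024), 163--183.

\bibitem{RT87}
D.~Robert and H.~Tamura, \emph{Semiclassical estimates for resolvents and asymptotics for total scattering cross-sections}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 415--442.

\bibitem{RT89}
D.~Robert and H.~Tamura, \emph{Asymptotic behavior of scattering amplitudes in semi-classical and low energy limits}, Ann. Inst. Fourier \textbf{39} (1989), 155--192.

\bibitem{Sh}
J.~Shapiro, \emph{Semiclassical resolvent bounds in dimension two}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1999--2008.

\bibitem{St}
P.~Stefanov, \emph{Resonance expansions and Rayleigh waves}, Math. Res. Lett. \textbf{8} (2001), 107--124.

\end{thebibliography}

\end{document}
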